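\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\val}{\mathrm{val}}
\newcommand{\pos}{\mathrm{pos}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{\bf Integral Hecke modules of $p$-adic spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\textbf{Abstract}}

We settle the finite generation problem for Hecke modules of quasi-affine homogeneous spherical varieties of split $p$-adic groups, over coefficient rings in which $p$ is not invertible. At hyperspecial, Iwahori and principal congruence levels, the module is finitely generated if and only if the variety is wavefront. Under mild hypotheses, the same condition is equivalent to finiteness of unramified multiplicities in characteristic $p$.

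\tableofcontents

\section{Introduction}

The simplest Hecke module attached to a spherical variety is the one behind Heegner points. The orbits of an unramified torus on the tree of $PGL_2$ are indexed by a conductor $n\geq 0$, and the Hecke operator acts on their characteristic functions by $T1_n=1_{n+1}+q1_{n-1}$ for $n\geq 2$. The coefficient of $1_{n+1}$ is $1$, so finitely many of these functions generate all the others, with no denominators. We will determine the spherical varieties for which this remains true.

Let $G$ be a split reductive group over a $p$-adic field, and let $X$ be the set of rational points of a quasi-affine homogeneous spherical variety. For a compact open subgroup $J$ and a commutative ring $R$, the Hecke algebra $\cH_R(J)=R[J\backslash G/J]$ acts on the module $M_R(J)$ of compactly supported $J$-invariant functions $X\to R$. The valuation cone $\cV$ of $X$ contains the image $\cC$ of a Weyl chamber of $G$, and $X$ is called \textbf{wavefront} if $\cV=\cC$. Symmetric varieties are wavefront, while $SO_{2n+1}/GL_n$ is not for $n\geq 2$. Write $K$ for a hyperspecial subgroup, $K_n$ for its principal congruence subgroups, and $I$ for an Iwahori subgroup.

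\begin{thm}[\textbf{finite generation}]\label{main}
Let $J$ be $K$, $I$ or $K_n$, and suppose that $p$ is not invertible in $R$. Then $M_R(J)$ is finitely generated over $\cH_R(J)$ if and only if $X$ is wavefront.
\end{thm}

For a field $k$ and a ring homomorphism $\theta:\cH_\Z(K)\to k$, a \emph{$\theta$-eigenfunctional} is an additive map $\ell:M_\Z(K)\to k$ with $\ell(h\phi)=\theta(h)\ell(\phi)$. The \emph{multiplicity} of $\theta$ is the dimension of the space of these.

\begin{thm}[\textbf{finite multiplicity}]\label{mult}
Suppose that $X$ has an invariant measure and that $\cV\cap(-\cV)\subset\cC$. Then all characters $\theta$ with values in fields of characteristic $p$ have finite multiplicity if and only if $X$ is wavefront.
\end{thm}

Both hypotheses hold if the stabilizer is reductive and of finite index in its normalizer.

With complex coefficients the picture is different. Sakellaridis proved that $M_\C(K)$ is finitely generated for every $X$, wavefront or not \cite{sak}. At deeper levels, Aizenbud, Avni and Gourevitch showed that finite generation is equivalent to finiteness of multiplicities of irreducible representations, which is conjectured for all spherical varieties \cite{aag}. Delorme proved this finiteness for symmetric varieties \cite{del}, and Sakellaridis and Venkatesh for wavefront varieties \cite{sv}. The lattice of integer-valued functions is the source of integral classes in the construction of Euler systems, as explained by Cai, Fan and Lai \cite{cfl}; there the residue characteristic is invertible in the coefficients. When it is not, the Hecke algebras at levels $K$ and $I$ are understood through the work of Herzig \cite{her} and Vign\'eras \cite{vig}, but we know of no earlier general result on the modules. Our theorems show that the integral form of the finiteness conjecture is false, already at level $K$, and they locate the failure exactly.

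There are two things to prove. For a wavefront variety we must move an orbit towards infinity by a Hecke operator, with coefficient exactly $1$. This refines the argument through the wavefront lemma in \cite{sv}, section 5. It is close to the comparison of traces with $U$-operators along an open orbit in the norm relations of Loeffler \cite{loe} and Zhao \cite{zhao}.

The converse is the main point. We sum functions along horocycles and show that, modulo $p$, a Hecke operator can move a horocycle only in the directions of $\cC$. The reason is a count of orbits on the cosets defining the operator, of the kind used by Herzig \cite{her} for divisibility by $p$ and by Zhao \cite{zhao} for divisibility by $q-1$. Igusa's method makes the horocycle sums finitely supported, and the orbits of $X$ then fill out $\cV$. For Theorem \ref{mult} we also use the functional equations of \cite{sak}.

Section 2 fixes notation and recalls the geometry at infinity. Sections 3 and 4 prove the two halves of Theorem \ref{main}, each by realizing a group theoretical relation on $X$. Section 5 treats multiplicities. Section 6 gives examples and an application to denominators. The appendix proves the rationality statement used in section 4.

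\section{General setup}

\subsection{Spherical varieties}

Let $F$ be a finite extension of $\Q_p$, with ring of integers $\bO$, uniformizer $\varpi$ and residue field of size $q$. Bold letters denote schemes, and ordinary letters their $F$-points. Let $\mathbf G$ be a split connected reductive group over $\bO$, with a Borel subgroup $\mathbf B=\mathbf T\mathbf U$, and put $K=\mathbf G(\bO)$. Let $\mathbf X=\mathbf G/\mathbf H$ be a quasi-affine variety over $F$ with an open $\mathbf B$-orbit $\mathbf X^\circ$. The stabilizer of $\mathbf X^\circ$ is a parabolic subgroup $\mathbf P=\mathbf L\mathbf N$, where $\mathbf L\supset\mathbf T$. Denote its opposite by $\mathbf P^-=\mathbf L\mathbf N^-$.

Let $\Xi$ be the group of characters $\chi$ for which there is a nonzero rational function $f_\chi$ with $f_\chi(bx)=\chi(b)f_\chi(x)$. Put $\Lambda=\mathrm{Hom}(\Xi,\Z)$. The split torus $\mathbf A$ with character group $\Xi$ is a quotient of $\mathbf P$ and of $\mathbf T$. We denote by a bar both these quotient maps and the surjection $X_*(\mathbf T)_\R\to\Lambda_\R$.

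Let $\cC\subset\Lambda_\R$ be the image of the dominant chamber. A $\mathbf G$-invariant valuation $\nu$ gives the linear form $\chi\mapsto\nu(f_\chi)$, and $\cV$ is the cone generated by these forms. Our sign for $f_\chi$ is opposite to the usual one, which is why the dominant chamber appears. We use the following facts (see \cite{blv}, \cite{knop}, and \cite{sv}, section 2, for their validity over $F$).

$\bullet$ The cone $\cV$ is rational polyhedral and contains $\cC$. It is a fundamental domain for a finite reflection group $W_X$. This group lifts canonically to the Weyl group of $\mathbf G$, and the lift preserves the set of positive roots of $\mathbf L$.

$\bullet$ A smooth fan with support $\cV$, which we fix, defines a smooth equivariant compactification $\overline{\mathbf X}$ with a normal crossings boundary divisor $\partial$. Let $\overline{\mathbf A}$ be the toric variety of the same fan. There is a $\mathbf P$-stable open subset
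\[\overline{\mathbf X}^\circ\cong\mathbf N\times\overline{\mathbf A},\qquad \overline{\mathbf X}^\circ\cap\mathbf X=\mathbf X^\circ\cong\mathbf N\times\mathbf A,\]
on which $\mathbf L$ acts by $l(n,a)=(lnl^{-1},\bar la)$. It meets every $\mathbf G$-orbit. We identify $\overline{\mathbf A}$ with $\{1\}\times\overline{\mathbf A}$.

$\bullet$ The fixed point in $\overline A$ of a maximal cone of the fan has stabilizer $\mathbf P^-$.

Since $G$ is Zariski dense in $\mathbf G$, every point of $\overline X$ has a $G$-translate in $\overline A$. We normalize $f_\chi$ by $f_\chi(na)=\chi(a)$, and define
\[v:X^\circ\longrightarrow\Lambda,\qquad\langle\chi,v(x)\rangle=\val f_\chi(x).\]

As $\mathbf X$ is quasi-affine and normal, the $\chi$ for which $f_\chi$ is regular form a saturated monoid generating $\Xi$. This monoid therefore contains a basis $\chi_1,\dots,\chi_r$ of $\Xi$. Put $f_i=f_{\chi_i}$ and $\Lambda^+=\{\lambda\in\Lambda:\langle\chi_i,\lambda\rangle\geq0\text{ for all }i\}$. The ideal of $\mathbf X-\mathbf X^\circ$ contains some $f_\chi$, which is a Laurent monomial in the $f_i$. Hence
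\begin{equation}\label{open}
\mathbf X^\circ=\{f_1\cdots f_r\neq0\}.
\end{equation}
In particular each orbit $Na$, $a\in A$, is closed in $X$.

\begin{lem}[\textbf{averaging}]\label{avg}
Fix a strictly dominant cocharacter $\lambda_0$.

(i) If $c\geq 0$ and $\lambda\in X_*(\mathbf T)$ satisfies $\langle\alpha,\lambda\rangle\geq-c$ for all roots $\alpha$ of $\mathbf N$, then $\bar\lambda\in\cC-c\bar\lambda_0$.

(ii) Every element of $\cC\cap\Lambda$ has a positive multiple of the form $\bar\lambda$, where $\lambda$ is a dominant cocharacter central in $\mathbf L$.
\end{lem}
\begin{proof}
The Weyl group of $\mathbf L$ fixes $\Xi$ and permutes the roots of $\mathbf N$. The average $\lambda'$ of $\lambda$ under this group therefore has the same image in $\Lambda_\R$, satisfies the same inequalities, and is orthogonal to the roots of $\mathbf L$. Thus $\lambda'+c\lambda_0$ is dominant. This gives (i), and the case $c=0$ gives (ii).
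\end{proof}

\begin{lem}[\textbf{absorption}]\label{abs}
Let $\mathbf U'\subset\mathbf G$ be a unipotent subgroup fixing $z\in\overline X$. Let $\Omega\subset U'$ be compact, and let $J'$ be an open subgroup of $G$. Then $\Omega y\subset J'y$ for all $y\in X$ close enough to $z$. If $z\in\overline A$, we can replace $J'$ by $J'\cap B$.
\end{lem}
\begin{proof}
After a translation, $z\in\overline A$. On $\overline{\mathbf X}^\circ$, the divisor of $f_i$ is a combination of components of $\partial$, and these are $\mathbf G$-stable. So $f_i(gy)/f_i(y)$ extends to an invertible function on the set of pairs $(g,y)$ with $y,gy\in\overline{\mathbf X}^\circ$. On the affine space $\mathbf U'\times\{z\}$ it is constant, with value $1$. Hence
\begin{equation}\label{ratio}
f_i(gy)/f_i(y)\longrightarrow1\quad\text{as }y\to z,\text{ uniformly for }g\in\Omega.
\end{equation}
Write $y=na$ and $gy=n'a'$. Both points tend to $z$, so $n$ and $n'$ tend to $1$. By (\ref{ratio}), so does $a'a^{-1}$. The map $T\to A$ is open, so $a'=\bar ta$ with $t$ close to $1$. Then $gy=n'tn^{-1}y$.
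\end{proof}

\subsection{Hecke modules}

The group $G$ acts on functions by $(g\phi)(x)=\phi(g^{-1}x)$. The module $M_R(J)$ has as a basis the characteristic functions $1_{Jx}$. The algebra $\cH_R(J)$ is spanned by the operators
\[T_g\phi=\sum_{g'J\subset JgJ}g'\phi.\]

We call $J$ \emph{decomposable} if every parabolic subgroup of $G$, with unipotent radical $U^-$, has an opposite, with radical $U^+$ and common Levi subgroup $L'$, such that
\[J=J^+J^0J^-,\qquad J^\pm=J\cap U^\pm,\quad J^0=J\cap L'.\]
The groups $K_n$, $n\geq1$, are decomposable, because they are normal in $K$ and every parabolic subgroup is $K$-conjugate to a standard one. The group $I$ is decomposable, because every parabolic subgroup is $I$-conjugate to one containing $T$. We will prove Theorem \ref{main} for $K$ and for every decomposable $J$.

\section{Finite generation}

\subsection{Abstract relation}

For $\tau\in G$ put $J_\tau=J\cap\tau J\tau^{-1}$.

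\begin{lem}[\textbf{translation}]\label{trans}
Suppose that $y\in X$ satisfies $\tau J\tau^{-1}y=J_\tau y$ and $\mathrm{Stab}_J(y)\subset J_\tau$. Then $T_\tau1_{J\tau^{-1}y}=1_{Jy}$ in $M_\Z(J)$.
\end{lem}
\begin{proof}
The cosets in $J\tau J$ are the $j\tau J$ with $j\in J/J_\tau$. By the first condition the left side is $\sum_{j\in J/J_\tau}1_{jJ_\tau y}$. The sets $jJ_\tau y$ cover $Jy$, and by the second condition they are disjoint.
\end{proof}

\subsection{Realization}

In this subsection $X$ is wavefront. For a cocharacter $\lambda$ of $\mathbf G$, let $\mathbf U^\pm_\lambda$ be the unipotent subgroups on whose Lie algebras $\lambda$ has positive and negative weights.

\begin{lem}\label{cochar}
For every boundary point $z\in\overline X-X$ there is a cocharacter $\lambda$ of $\mathbf G$ over $F$ such that:

(a) $\lambda$ and $\mathbf U^-_\lambda$ fix $z$;

(b) the stabilizer of $z$ in $U^+_\lambda$ is trivial;

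(c) if $s$ is a local equation of $\partial$ at $z$, then $s(\lambda(t)y)/s(y)\to t^c$ as $y\to z$, for an integer $c>0$.

These properties are preserved when $\lambda$ is conjugated by $U^-_\lambda$.
\end{lem}
\begin{proof}
We may assume $z\in\overline A$. It lies in the stratum of a nonzero cone of the fan. Since $\cV=\cC$, Lemma \ref{avg} gives a dominant $\lambda$, central in $\mathbf L$, with $\bar\lambda$ in the relative interior of this cone. Then $\lambda$ fixes $z$, and it has positive weight on each toric coordinate vanishing at $z$. This gives (c).

All weights of $\lambda$ on $T_z\overline{\mathbf X}=\mathrm{Lie}\,\mathbf N\oplus T_z\overline{\mathbf A}$ are nonnegative. So the equivariant map $\mathrm{Lie}\,\mathbf U^-_\lambda\to T_z\overline{\mathbf X}$ is zero, which gives (a) in characteristic zero. Property (b) holds because $\mathbf U_\lambda^+\subset\mathbf N$. Finally, all three properties are invariant under conjugation by the stabilizer of $z$.
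\end{proof}

\begin{thm}\label{fg}
If $X$ is wavefront and $J$ is decomposable or equal to $K$, then $M_R(J)$ is finitely generated over $\cH_R(J)$ for every $R$.
\end{thm}
\begin{proof}
It suffices to treat $R=\Z$. Suppose first that $J$ is decomposable. Partition $\overline X$ into finitely many compact open sets, each with a local equation $s$ of $\partial$, and put $\mathrm{ht}(y)=\val\,s(y)$ for $y\in X$. This function is bounded below.

Fix a boundary point $z$ and take $\lambda$ as in Lemma \ref{cochar}. The opposites of a parabolic subgroup are conjugate under its unipotent radical. So we can arrange that $J=J^+J^0J^-$, with $J^\pm=J\cap U^\pm_\lambda$ and $J^0$ centralizing $\lambda$. Let $\tau$ be a positive power of $\lambda(\varpi)$ such that
\[\tau J^+\tau^{-1}\subset J^+,\qquad \tau^{-1}J^-\tau\subset J^-.\]
We check the conditions of Lemma \ref{trans} for $y$ close to $z$.

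We have $\tau J\tau^{-1}=(\tau J^+\tau^{-1})J^0(\tau J^-\tau^{-1})$. The first two factors lie in $J_\tau$. By (a) and Lemma \ref{abs}, the third moves $y$ inside $J_\tau y$. This is the first condition.

Suppose that $j=j^+j^0j^-\in J$ fixes $z$. Then $j^+j^0z=z$. Applying $\tau^m$ and letting $m\to\infty$ gives $j^0z=z$, so $j^+=1$ by (b). Thus $j\in J^0J^-\subset J_\tau$. No element of the compact set $J-J_\tau$ fixes $z$, so none fixes a point close to $z$. This is the second condition.

Together with (c), this gives an open neighbourhood $W_z$ of $z$ such that
\[1_{Jy}=T_\tau1_{J\tau^{-1}y},\qquad\mathrm{ht}(\tau^{-1}y)\leq\mathrm{ht}(y)-1\qquad(y\in W_z\cap X).\]
The complement of $\bigcup_zW_z$ is a compact subset of $X$, so it meets finitely many $J$-orbits. Starting from any $y\in X$ and repeatedly applying the relation above, we reach this compact set, because the height is bounded below. The characteristic functions of these finitely many orbits therefore generate $M_\Z(J)$.

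Now take $J=K$, with $I\subset K$. By Vign\'eras \cite{vig}, $\cH_\Z(I)$ is a finite module over a finitely generated central subring $Z$. By the case just proved, $M_\Z(I)$ is a Noetherian $Z$-module. Use convolution with $\mathrm{vol}(I)=1$. For $c\in Z$, the function $c*1_K=1_K*c$ is integer-valued and bi-$K$-invariant. Viewed as an element of $\cH_\Z(K)$, it acts on $M_\Z(K)$ in the same way as $c$. So $M_\Z(K)$ is a $Z$-submodule of $M_\Z(I)$, and any finite set of $Z$-generators generates it over $\cH_\Z(K)$.
\end{proof}

\section{The converse}

From now on $X$ is not assumed to be wavefront.

\subsection{Abstract relation}

Let $Y$ be the quotient of $G\times A$ by the relation $[gb,a]=[g,\bar ba]$ for $b\in P$. A point $\eta=[g,a]$ determines the closed subset $gNa$ of $X$, a \emph{horocycle}, on which $N_\eta=gNg^{-1}$ acts simply transitively. Since $G=KP$, we can define
\[\pos:Y\longrightarrow\Lambda,\qquad\pos([k,a])=v(a)\quad(k\in K).\]

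Let $J$ be any compact open subgroup. For $\phi\in C_c^\infty(X,\Q)$ put
\[\cR\phi(\eta)=\int_{N_\eta}\phi(nga)\,dn,\qquad\mathrm{vol}(J\cap N_\eta)=1.\]
If $\phi\in M_\Z(J)$, this is a finite sum of values of $\phi$. Thus $\cR\phi$ is $J$-invariant and integer-valued, and $\cR$ extends to $M_R(J)$ for every $R$.

\begin{lem}[\textbf{divisibility}]\label{div}
For $\phi\in M_\Z(J)$ we have
\[\cR(T_g\phi)(\eta)=\sum_{g'\in(J\cap N_\eta)\backslash JgJ/J}c(g',\eta)\,\cR\phi(g'^{-1}\eta),\]
where $c(g',\eta)=[g'Jg'^{-1}\cap N_\eta:J\cap g'Jg'^{-1}\cap N_\eta]$. This coefficient is divisible by $p$ unless $g'Jg'^{-1}\cap N_\eta\subset J$.
\end{lem}
\begin{proof}
Put $N_1=J\cap N_\eta$ and $N_2=g'Jg'^{-1}\cap N_\eta$. Conjugating by $g'$ and comparing the Haar measures gives
\[\cR(g'\phi)(\eta)=\frac{\mathrm{vol}(N_2)}{\mathrm{vol}(N_1)}\,\cR\phi(g'^{-1}\eta).\]
This term is constant on the $N_1$-orbit of the coset $g'J$, and that orbit has $[N_1:N_1\cap N_2]$ elements. The resulting coefficient is $[N_2:N_1\cap N_2]$. It is a power of $p$, since $N_2$ is a pro-$p$ group.
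\end{proof}

\begin{lem}[\textbf{direction}]\label{dir}
There is a constant $c\geq0$, depending only on $J$, such that
\[g'Jg'^{-1}\cap N_\eta\subset J\quad\Longrightarrow\quad\pos(\eta)-\pos(g'^{-1}\eta)\in\cC-c\bar\lambda_0.\]
For $J=K$ we can take $c=0$.
\end{lem}
\begin{proof}
Write $\eta=[k,a]$ and $k^{-1}g'=bk'$, with $k,k'\in K$ and $b\in U\lambda(\varpi)$. Then $g'^{-1}\eta=[k'^{-1},\bar b^{-1}a]$, so the difference of positions is $\bar\lambda$.

Choose $m$ with $K_m\subset J$. The hypothesis gives
\[b(K_m\cap N)b^{-1}\subset KJK\cap N.\]
The right side is compact. Taking logarithms, we see that the norm of $\mathrm{Ad}(b)$ on $\mathrm{Lie}\,N$ is bounded in terms of $J$. Its eigenvalues are the $\varpi^{\langle\alpha,\lambda\rangle}$ for the roots $\alpha$ of $\mathbf N$. So $\langle\alpha,\lambda\rangle\geq-c$ for a constant $c$, and Lemma \ref{avg} applies.

If $J=K$, the hypothesis says $b\mathbf N(\bO)b^{-1}\subset\mathbf N(\bO)$. The positive powers of $\mathrm{Ad}(b)$ are then uniformly bounded, so $\langle\alpha,\lambda\rangle\geq0$.
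\end{proof}

\subsection{Realization}

The group ring $\Z[\Lambda]$ acts on functions on $Y$ by
\[(e^\lambda\Phi)([g,a])=\Phi([g,\lambda(\varpi)^{-1}a]).\]
This action commutes with $G$ and does not change $N_\eta$. So Lemma \ref{div} remains true with $\cR$ replaced by $D\cR$, for any $D\in\Z[\Lambda]$.

In general $\cR\phi$ is nonzero at infinitely many positions, even modulo $p$. The next lemma, proved in the appendix, removes this difficulty.

\begin{lem}[\textbf{denominator}]\label{den}
There is $D\in\Z[\Lambda]$, nonzero modulo $p$, such that
\[D\cdot\sum_{\lambda\in\Lambda}\Big(\int_N\phi(na_0\lambda(\varpi))\,dn\Big)e^\lambda\]
is a Laurent polynomial for all $\phi\in C_c^\infty(X,\Q)$ and $a_0\in\mathbf A(\bO)$.
\end{lem}

We fix such a $D$. A function $\phi$ has finitely many $K$-translates, and their integrals over $Na$ are invariant under an open subgroup of $A$. Hence \emph{$\pos$ takes finitely many values on the support of $D\cR\phi$}.

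Next we compute $\cR$ on orbits near infinity. Finite generation is unaffected by conjugating $J$. When $J$ is decomposable, we therefore assume that $J=J^+J^0J^-$ for the pair $(P,P^-)$.

\begin{lem}[\textbf{leading term}]\label{lead}
Let $J$ be decomposable or equal to $K$, and let $\mathfrak c$ be a maximal cone of the fan. There is $\nu_0\in\Lambda$ with the following property. If $\nu\in\nu_0+(\mathfrak c\cap\Lambda)$ and $y=\nu(\varpi)\in A$, then
\[v(Jy\cap X^\circ)\subset\nu+\Lambda^+,\qquad\{x\in Jy\cap X^\circ:v(x)=\nu\}=(J\cap P)y.\]
In particular $\cR1_{Jy}([1,y])=1$.
\end{lem}
\begin{proof}
Let $z\in\overline A$ be the fixed point of $\mathfrak c$. By taking $\nu_0$ deep inside $\mathfrak c$, we can make all the points $y$ as close to $z$ as we wish. The group $\mathbf N^-$ fixes $z$. If $J$ is decomposable, Lemma \ref{abs} gives $Jy=J^+J^0J^-y=(J\cap P)y$, and $v$ is constant on this set.

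Let $J=K$. The functions $g\mapsto f_i(gy)/f_i(y)$ lie in a finite-dimensional subspace of $F[\mathbf G]$ independent of $y$. By (\ref{ratio}), they converge pointwise on the Zariski dense set $PN^-$ as $y\to z$. So they converge in that subspace, to a function $m_i$ with
\[m_i(bn^-)=\chi_i(b)\qquad(b\in P,\ n^-\in N^-).\]
This function is invertible on the big cell $\mathbf P\mathbf N^-$ over $\bO$. By normality, $m_i\in\bO[\mathbf G]$.

Put $m=\prod m_i$ and $\chi=\sum\chi_i$. By (\ref{open}), the line spanned by $f_\chi$ has stabilizer exactly $\mathbf P$. So the stabilizer of $\chi$ in the Weyl group is the Weyl group of $\mathbf L$. The function $m$ transforms by $\chi$ both under $\mathbf P$ on the left and under $\mathbf P^-$ on the right. It therefore vanishes at every Weyl element not fixing $\chi$. By the Bruhat decomposition of the special fibre, $m(k)$ is a unit, for $k\in K$, exactly when $k\in\mathbf P(\bO)\mathbf N^-(\bO)$.

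For $y$ close to $z$ we have $f_i(ky)/f_i(y)\equiv m_i(k)\pmod\varpi$ for all $k\in K$. So $\val f_i(ky)\geq\val f_i(y)$, with equality for all $i$ exactly when $k\in\mathbf P(\bO)\mathbf N^-(\bO)$. For such $k$, Lemma \ref{abs} gives $ky\in\mathbf P(\bO)y$.

In both cases $J\cap P=(J\cap N)(J\cap L)$. Thus $Jy\cap Ny=(J\cap N)y$, which is the last assertion.
\end{proof}

Order $\Lambda$ lexicographically using $\chi_1,\dots,\chi_r$, and let $\delta$ be the smallest exponent of $D$ modulo $p$. For $y$ as in Lemma \ref{lead}, comparison of lowest terms gives
\begin{equation}\label{nonzero}
D\cR1_{Jy}([1,(\delta+\nu)(\varpi)])\not\equiv0\pmod p.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
One implication is Theorem \ref{fg}. Conversely, suppose that $M_R(J)$ is finitely generated. The ring $R$ has a quotient field $k$ of characteristic $p$, and $M_k(J)$ is generated by finitely many characteristic functions $\phi_1,\dots,\phi_m$. It is spanned over $k$ by the $T_g\phi_i$.

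Only finitely many positions occur in the supports of the $D\cR\phi_i$. By Lemmas \ref{div} and \ref{dir}, there is then a finite set $\Omega\subset\Lambda_\R$ such that
\[\pos(\mathrm{supp}\,D\cR\phi)\subset\Omega+\cC\qquad\text{for all }\phi\in M_k(J).\]
Take $\mu\in\cV\cap\Lambda$ and a maximal cone $\mathfrak c$ containing it. By (\ref{nonzero}), $\delta+\nu_0+j\mu\in\Omega+\cC$ for every $j\geq0$. Dividing by $j$ and using that $\cC$ is closed, we get $\mu\in\cC$. Hence $\cV=\cC$.
\end{proof}

\section{Multiplicities in characteristic $p$}

\subsection{A Satake transform}\label{satake}

Now take $J=K$. Let $A_0\subset\mathbf A(\bO)$ be the image of $\mathbf L(\bO)$, an open subgroup. The groups $T$ and $L$ have the same image in $A$, and the $B$-orbits on $X^\circ$ correspond to the finitely many cosets $\zeta$ of this image. For $\phi\in M_\Z(K)$ define
\[S_\zeta(\phi)=\sum_{a\in\zeta/A_0}\cR\phi([1,a])\,e^{v(a)},\qquad S(\phi)=\sum_\zeta S_\zeta(\phi).\]
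Each of these integral series is supported in a translate of $\Lambda^+$, and such series form an integral domain. By Lemma \ref{den}, $DS_\zeta(\phi)\in\Z[\Lambda]$. We may thus view $S_\zeta(\phi)$ as a rational function.

Let $\Sigma\subset\Lambda$ be the set of exponents that occur in some $DS(\phi)$ with a coefficient prime to $p$. By Lemma \ref{lead}, the lowest term of $S(1_{K\nu(\varpi)})$ is $e^\nu$. So for each maximal cone,
\begin{equation}\label{lower}
\delta+\nu_0+(\mathfrak c\cap\Lambda)\subset\Sigma.
\end{equation}

In Lemma \ref{div}, take $\eta=[1,a]$ and choose the representatives $g'$ in $B$. We obtain $S(h\phi)=s(h)S(\phi)$ with $s(h)\in\Z[\Lambda]$ independent of $\phi$. As $S\neq0$, the map $s$ is a ring homomorphism. By Lemma \ref{dir},
\begin{equation}\label{sat}
s:\cH_\Z(K)\longrightarrow\Z[\cC\cap\Lambda]+p\Z[\Lambda].
\end{equation}

For the rest of this section we assume that $X$ has an invariant measure. Then the half-sum $\rho_N$ of the roots of $\mathbf N$ lies in $\Xi_\Q$. Let $w\in W_X$ be the reflection in a wall of $\cV$, and put
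\[\sigma_w=\rho_N-w\rho_N=\rho-w\rho,\]
where $\rho$ is the half-sum of all positive roots. This form vanishes on the wall. It is a nonzero sum of positive roots, so it is nonnegative on $\cC$, which has nonempty interior. Therefore $\cV$ is defined by the inequalities $\sigma_w\geq0$.

Evaluate $S_\zeta$ at a character $\psi$ of $\Lambda$. Up to a constant, the result is the integral over an open $B$-orbit that defines a map from $C_c^\infty(X)$ to the normalized induction of $\psi q^{-\rho_N}$ from $P$. Composing these maps with the intertwining operators for $W_X$ gives functional equations. In our notation they read as follows.

\begin{thm}[Sakellaridis \cite{sak}, sections 5.3 and 6.3]\label{fe}
Let $w^*$ be the automorphism of $\C(\Lambda)$ given by $w^*e^\lambda=q^{\langle\sigma_w,\lambda\rangle}e^{w\lambda}$. There are $\gamma_{\zeta,\zeta'}\in\C(\Lambda)$ such that
\[w^*S_\zeta(\phi)=\sum_{\zeta'}\gamma_{\zeta,\zeta'}S_{\zeta'}(\phi)\qquad\text{for all }\phi\in M_\Z(K).\]
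\end{thm}

\begin{lem}[\textbf{support}]\label{upper}
Each $\sigma_w$ is bounded below on $\Sigma$.
\end{lem}
\begin{proof}
Extend the $p$-adic valuation to a real valuation $\val_q$ of $\C$, with $\val_q(q)=1$. For $\xi\in\Xi_\R$, the formula
\[v_\xi\Big(\sum a_\lambda e^\lambda\Big)=\min_\lambda\big(\val_q(a_\lambda)+\langle\xi,\lambda\rangle\big)\]
defines a valuation of $\C(\Lambda)$. We have $v_{\sigma_w}=v_0\circ w^*$.

Since $v_0(D)=0$ and $DS_\zeta(\phi)\in\Z[\Lambda]$, we have $v_0(S_\zeta(\phi))\geq0$. Theorem \ref{fe} now gives
\[v_{\sigma_w}(DS(\phi))\geq v_{\sigma_w}(D)+\min_{\zeta,\zeta'}v_0(\gamma_{\zeta,\zeta'}).\]
The right side does not depend on $\phi$. It is a lower bound for $\langle\sigma_w,\lambda\rangle$ whenever the coefficient of $e^\lambda$ is prime to $p$.
\end{proof}

\subsection{Infinite multiplicities}

\begin{thm}\label{face}
Suppose that $X$ has an invariant measure, and that $\cV$ has a face $\cF$ with $\dim(\cF\cap\cC)<\dim\cF$. Then some character $\theta$ with values in a field $k$ of characteristic $p$ has infinite multiplicity. If $\cF\cap\cC=\{0\}$, we can take $k=\Fp$.
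\end{thm}
\begin{proof}
Let $d$ be the sum of the $\sigma_w$ that vanish on $\cF$, scaled to be integer-valued on $\Lambda$. Then $d\geq0$ on $\cV$, with equality exactly on $\cF$. By Lemma \ref{upper}, $d\geq m$ on $\Sigma$ for some integer $m$.

Let $\Lambda_0$ be the intersection of $\Lambda$ with the span of $\cF\cap\cC$. Choose $\mu\in\cF\cap\Lambda$ outside $\Lambda_0$. By (\ref{lower}), there is $\nu_1$ with $\nu_1+j\mu\in\Sigma$ for all $j\geq0$. Put $m'=d(\nu_1)$.

Let $k$ be the fraction field of $\Fp[\Lambda_0]$. The algebra $\mathcal A=k\otimes_{\Fp[\Lambda_0]}\Fp[\Lambda]$ is graded by $d$. Put
\[Q=\mathcal A_{\geq m}/\mathcal A_{>m'},\]
and let $\mathcal B$ be the $k$-subalgebra of $\mathcal A_{\geq0}/\mathcal A_{>m'-m}$ generated by the $e^\lambda$ with $\lambda\in\cC\cap\Lambda$. The monoid $\cC\cap\Lambda$ is finitely generated. Its generators of degree zero give elements of $k$, and the others give nilpotent elements. So $\mathcal B$ is a finite-dimensional local $k$-algebra with residue field $k$.

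By (\ref{sat}), $s$ induces a homomorphism $\cH_\Z(K)\to\mathcal B$. Let $\theta$ be its composite with $\mathcal B\to k$. The map
\[M_\Z(K)\longrightarrow Q,\qquad\phi\longmapsto DS(\phi)\]
is Hecke equivariant. Let $Q'$ be the $\mathcal B$-submodule generated by its image.

A finite-dimensional $k$-subspace of $Q$ involves exponents from only finitely many cosets of $\Lambda_0$. The exponents $\nu_1+j\mu$ all occur in $Q'$, and they lie in distinct cosets. So $Q'$ has infinite dimension. The maximal ideal of $\mathcal B$ is nilpotent, so $Q'\otimes_{\mathcal B}k$ also has infinite dimension, by Nakayama's lemma. This space is spanned over $k$ by the image of $M_\Z(K)$. Its dual therefore embeds in the space of $\theta$-eigenfunctionals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
If $X$ is wavefront, an eigenfunctional is determined by its values on the generators given by Theorem \ref{fg}. Suppose that $X$ is not wavefront, and put $\cV_0=\cV\cap(-\cV)\subset\cC$. The cone $\cV/\cV_0$ is generated by its extremal rays, so one of them is not contained in $\cC/\cV_0$. Its preimage $\cF$ is a face of $\cV$ with $\cF\cap\cC=\cV_0$, and Theorem \ref{face} applies.
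\end{proof}

\section{Examples and further development}

\subsection{$PGL_3$ example}

For $\mathbf X=PGL_3/SL_2$ the infinite multiplicity can be seen by hand. Fix a vector $u\in F^3$ and a linear form $\xi$ with $\xi(u)=1$, and let $\mathbf H=SL(\ker\xi)$. To a lattice $\Gamma\subset F^3$ attach
\[a=\min\{i:\varpi^iu\in\Gamma\},\qquad b=\min\{j:\varpi^j\xi(\Gamma)\subset\bO\},\qquad c=\log_q\mathrm{vol}(\Gamma).\]
Then $a+b\geq0$, and $(a,b,c)$ determines the $H$-orbit of $\Gamma$. Thus $K\backslash X$ is the set of these triples modulo $(-1,1,3)$.

Let $T_1$ be the sum over the lattices containing $\Gamma$ with index $q$. These correspond to the lines of $\Gamma/\varpi\Gamma$. The invariant $a$ drops by one exactly for the line of $\varpi^au$. The invariant $b$ rises by one exactly for the lines outside the kernel of $\varpi^b\xi$. The line of $\varpi^au$ lies in this kernel if and only if $a+b>0$. Counting lines modulo $p$, we find
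\[T_1\phi(a,b,c)=\phi(a-1,b,c+1)\qquad(a+b>0),\]
\[T_1\phi(0,0,c)=\phi(-1,1,c+1)+\phi(0,0,c+1)-\phi(0,1,c+1).\]
Therefore the linearly independent functionals
\[\ell_c(\phi)=\phi(0,0,c)-\phi(1,0,c)-\phi(0,1,c)+\phi(1,1,c)\qquad(c\in\Z)\]
vanish modulo $p$ on the image of $T_1$. By duality they also vanish on the image of the other minuscule operator $T_2$. So the character $T_1,T_2\mapsto0\in\Fp$ has infinite multiplicity.

\subsection{Orthogonal example and some variants}

Let $\mathbf G$ be the split group $SO_{2n+1}$ with $n\geq2$, and let $\mathbf H$ be $GL_n$ or a unitary group $U_n$ inside it. These are the local pairs of the special cycles studied by Cornut \cite{cor} and Zhao \cite{zhao}. The variety is affine and not wavefront (see \cite{sv}), and $\cV$ is strictly convex. So $M_\C(K)$ is finitely generated, while $M_\Z(K)$ and $M_{\Z_p}(K)$ are not. Moreover, some $\Fp$-valued character has infinite multiplicity.

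We make two remarks.

$\bullet$ Theorem \ref{fg} applies to every symmetric variety of a split group, for every $p$, with no assumption on an integral model of $\mathbf X$.

$\bullet$ The hypothesis on $\cV\cap(-\cV)$ in Theorem \ref{mult} cannot be dropped. For $\mathbf X=PGL_2/\mathbf U$ we have $\cV=\R$, so $X$ is not wavefront. But $M_{\Fp}(K)=\Fp[e^{\pm1}]$, with the Hecke operator acting by $e$, so all multiplicities in characteristic $p$ are at most one.

\subsection{Further development}

In arithmetic applications one wants to normalize a local period so that it is integral on all integral test functions. The wavefront condition is exactly what guarantees this at $p$.

\begin{thm}[\textbf{bounded denominators}]
The variety $X$ is wavefront if and only if the following holds: for every valued extension $E$ of $\Q_p$ and every $\theta:\cH_\Z(K)\to\bO_E$, each $\theta$-eigenfunctional $M_\Z(K)\to E$ has bounded image.
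\end{thm}
\begin{proof}
If $X$ is wavefront, use Theorem \ref{fg}. Otherwise choose $\mu\in\cV\cap\Lambda$ outside $\cC$, and $\xi\in\Xi_\R$ with $\xi\geq0$ on $\cC$ and $\langle\xi,\mu\rangle<0$. Give $E=\Q_p(\Lambda)$ the valuation $v_{\epsilon\xi}$, defined as in the proof of Lemma \ref{upper}. The ring $\cH_\Z(K)$ is finitely generated, so (\ref{sat}) shows that $\theta=s$ takes values in $\bO_E$ for small $\epsilon>0$. By (\ref{lower}), the eigenfunctional $\phi\mapsto DS(\phi)$ takes a value of valuation at most $\epsilon\langle\xi,\delta+\nu_0+j\mu\rangle$ for each $j\geq0$. This tends to $-\infty$.
\end{proof}

Our obstruction disappears when $p$ is inverted, so it has no bearing on the conjecture with complex coefficients at deeper levels. We have also not treated non-split groups $\mathbf G$.

\section{Appendix: The denominator}

We prove Lemma \ref{den} by Igusa's method \cite{igu}. Let $\omega=dn\wedge d^\times a$, a nowhere vanishing top form on $\mathbf X^\circ=\mathbf N\times\mathbf A$. By Hironaka's theorem there is a proper birational map $\mathbf X'\to\mathbf X$, an isomorphism over $\mathbf X^\circ$, such that $\mathbf X'$ is smooth and $\mathbf X'-\mathbf X^\circ$ is a simple normal crossings divisor. For each component $Z$ of this divisor define $\nu_Z\in\Lambda$ and $b_Z\in\Z$ by
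\[\langle\chi_i,\nu_Z\rangle=\mathrm{ord}_Z(f_i),\qquad b_Z=1+\mathrm{ord}_Z(\omega).\]
By (\ref{open}), $\nu_Z$ is a nonzero element of $\Lambda^+$. Let $D$ be the product
\[\prod_Z\big(1-q^{-b_Z}e^{\nu_Z}\big),\]
multiplied by the power of $p$ that makes it integral and nonzero modulo $p$.

Fix $\phi$ and $a_0$. The function $a\mapsto\int_N\phi(na)\,dn$ is invariant under an open subgroup $A_1\subset\mathbf A(\bO)$, because $T\to A$ is open. Up to a constant, the coefficient of $e^\lambda$ in our series is therefore the integral of $\phi\,|\omega|$ over the set of $na$ with $a\in a_0\lambda(\varpi)A_1$.

The pullback of $\phi$ to $X'$ has compact support. Partition this support into finitely many charts $(\varpi^m\bO)^{\dim\mathbf X}$, on each of which $\phi$ is constant and
\[a=u(t)\prod_{j=1}^{l}\nu_{Z_j}(t_j),\qquad|\omega|=\text{constant}\cdot\prod_{j=1}^{l}|t_j|^{b_{Z_j}-1}|dt|.\]
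Here the $Z_j$ are distinct components, and $u(t)\in A$ is constant modulo $A_1$.

Write $t_j=\varpi^{n_j}\epsilon_j$ with $\epsilon_j\in\bO^\times$. The condition $a\in a_0\lambda(\varpi)A_1$ splits into the equation $\lambda=v(u)+\sum n_j\nu_{Z_j}$ and a condition on the $\epsilon_j$ that does not involve the $n_j$. So the chart contributes a constant multiple of
\[e^{v(u)}\prod_{j=1}^{l}\ \sum_{n\geq m}q^{-nb_{Z_j}}e^{n\nu_{Z_j}}.\]
The product of this series with $D$ is a Laurent polynomial. \qed

\end{document}
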